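\documentclass{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\eps}{\varepsilon}
\newcommand{\scal}[2]{\langle #1,#2\rangle}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ric}{\operatorname{Ric}}

\title{\textbf{Completeness of entire space-like graphs\\ with bounded or integrable mean curvature}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that an entire space-like graph in $\R^{n,k}$ with bounded mean curvature is complete. Cheng and Yau proved this for hypersurfaces of constant mean curvature, and Jost and Xin for parallel mean curvature. In every codimension it is also enough that the mean curvature be in $L^p$ for some $p\ge n$. For hypersurfaces of dimension $n\ge4$, the exponents that force completeness are exactly $p>n-1$. The main step is a Lorentz-invariant comparison between the intrinsic and the Lorentzian distance, which involves no derivative of the mean curvature and no assumption on the slope.
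\end{abstract}

\section{Introduction}

\paragraph{Main results.} Let $n\ge2$, $k\ge1$, and let $\R^{n,k}$ be $\R^n\times\R^k$ with the scalar product $\scal\cdot\cdot=|dx|^2-|dt|^2$. An \emph{entire space-like graph} is a submanifold
\[
\Sigma=\{(x,u(x))\mid x\in\R^n\},\qquad u\in C^\infty(\R^n;\R^k),\qquad \|Du\|<1,
\]
where $\|\cdot\|$ is the operator norm. Its induced metric $g$ is Riemannian. Although $\Sigma$ is closed, $g$ may be incomplete, because a divergent curve that becomes light-like fast enough has finite length. We show that a bound on the mean curvature vector $H$ prevents this. Lebesgue spaces on $\Sigma$ always refer to the volume of $g$.

\begin{thm}\label{thm:main}
An entire space-like graph $\Sigma\subset\R^{n,k}$ with bounded mean curvature is complete. The same holds if $|H|\in L^p(\Sigma)$ for some $p\ge n$.
\end{thm}

For hypersurfaces one can go below the scale-invariant exponent $n$.

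\begin{thm}\label{thm:sharp}
Let $k=1$, $n\ge3$ and $1\le p\le\infty$.
\begin{itemize}
\item[(i)] If $p>n-1$, every entire space-like graph with $|H|\in L^p(\Sigma)$ is complete.
\item[(ii)] If $p<n-1$, or if $p=n-1$ and $n\ge4$, there is an incomplete entire space-like graph with $|H|\in L^p(\Sigma)$.
\end{itemize}
\end{thm}

The problem of deducing completeness from a control on the mean curvature goes back to Cheng and Yau \cite{CY}; see also the account in \cite{Yau06}. They solved it for hypersurfaces of constant mean curvature in the course of proving their Bernstein theorem. Jost and Xin \cite{JX} extended the result to parallel mean curvature in any codimension. Both proofs apply the maximum principle to the gradient of the Lorentzian distance, and so they differentiate $H$. Harris \cite{Harris} obtained completeness when all the principal curvatures are bounded. By contrast, entire surfaces of constant Gauss curvature can be incomplete, see \cite{BSS}. As far as we know, Theorem~\ref{thm:main} is new already for surfaces of bounded mean curvature in $\R^{2,1}$.

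\paragraph{Relevance in Geometry.} The Gauss equation gives $\Ric\ge-|H|^2/4$. By Theorem~\ref{thm:main}, every entire space-like graph with bounded mean curvature is therefore a complete manifold with Ricci curvature bounded below, on which volume comparison and the Omori--Yau maximum principle hold. The freedom in the codimension has two further consequences.

\begin{cor}\label{cor:appl}
\begin{itemize}
\item[(i)] A connected, properly immersed space-like $n$-manifold with bounded mean curvature in the pseudo-hyperbolic space $\mathbb H^{n,k}=\{X\in\R^{n,k+1}\mid\scal XX=-1\}$ is complete. This includes hypersurfaces of anti-de Sitter space.
\item[(ii)] Let $\phi\in C^\infty(\R^n)$ have positive definite Hessian, and let $g=D^2\phi$ be its Calabi metric. If $|\nabla\log\det D^2\phi|_g$ is bounded, then $g$ is complete.
\end{itemize}
\end{cor}

Part (ii) may be compared with \cite[Theorem 2.10]{CLS}, where the whole cubic form is assumed to be bounded.

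\paragraph{Two Lorentz-invariant estimates.} Let $d$ be the distance of $g$, let $B_r(o)$ be its balls, and let $|\cdot|$ denote the volume of a subset of $\Sigma$. The \emph{Lorentzian distance} and the \emph{Lorentzian balls} are
\[
\ell(o,y)=\scal{y-o}{y-o}^{1/2},\qquad L_r(o)=\{y\in\Sigma\mid\ell(o,y)<r\}.
\]
On every entire space-like graph $\ell(o,\cdot)$ is proper and $d\le\ell$. Theorem~\ref{thm:main} comes from the reverse inequality.

\begin{thm}\label{thm:chord}
There are $\eps,c,C>0$, depending only on $n$ and $k$, such that if $\|H\|_{L^n(L_R(o))}\le\eps$, then
\[
B_{cr}(o)\subset L_r(o)\subset B_r(o),\qquad cr^n\le|L_r(o)|\le Cr^n\qquad\text{for all }r\le R.
\]
In particular $c\,\ell(o,\cdot)\le d(o,\cdot)\le\ell(o,\cdot)$ on $L_R(o)$.
\end{thm}

\begin{thm}\label{thm:slope}
There are $\eps,c>0$, depending only on $n$ and $k$, with the following property. If $|H|\le\eps/R$ on $L_R(o)$, and $\Sigma$ is written as the graph of $u$ over its tangent plane at $o$, with origin $o$, then $\|Du\|\le1-c$ on $\{|x|<cR\}$.
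\end{thm}

Gradient estimates that do not involve $\nabla H$ were found by Bartnik and Simon \cite{BS} for bounded $H$, and were extended to unbounded $H$ in \cite{Haarala,BI,DM}. They concern hypersurfaces in a fixed frame, with given boundary values or finite energy, and they measure $H$ with the Lebesgue measure of that frame. In that setting $n-1$ is the critical exponent for the absence of light segments, as conjectured in \cite{BIMM} and proved in \cite{DM}. For completeness one needs constants that stay uniform while the tangent plane degenerates, so no frame can be fixed in advance.

\paragraph{Sketch of the proof and open questions.} Let $h$ be a positive affine function on $L_1(o)$ whose ambient gradient is not time-like. When $H=0$, the method of Yau \cite{Yau75} and Cheng--Yau \cite{CY} bounds $|\nabla\log h|$ on $L_{1/2}(o)$. We show that in general the same bound holds outside a set of volume at most $6\int|H|^2$ (Lemma~\ref{lem:measure}). If a smaller concentric ball has much more volume than this, we find a frame in which $L_1(o)$ has bounded Euclidean size. Such a frame in turn gives two-sided volume bounds. The lower one uses the Alexandrov--Bakelman--Pucci method, in the spirit of \cite{Cabre,Brendle} and, for space-like submanifolds, \cite{TW}. A continuity argument in the radius then gives both the frame and the volume bounds.

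To estimate the length of a path we need pointwise bounds. They come from a variant of the monotonicity formula of Bartnik and Simon \cite[Lemma 2.1]{BS} for a small power of the volume density; see \cite{Man} for a detailed proof of that formula and a free boundary version. We apply our variant to $(1+|\nabla\log h|^\alpha)^{-1}$. The maximal inequality on the line shows that the errors are summable over all scales at enough points of the path.

We do not decide whether $|H|\in L^p$ forces completeness when $(n,p)=(3,2)$, when $n=2$ and $1\le p<2$, or when $k\ge2$ and $n-1<p<n$.

\section{Space-like graphs}

\subsection{The setting}

Let $P$ be a space-like linear $n$-plane. Splitting $Y=Y'+Y''$ along $P\oplus P^\perp$, we define the Euclidean norm
\[
|Y|_P^2=\scal{Y'}{Y'}-\scal{Y''}{Y''},\qquad\text{so that}\qquad|\scal YZ|\le|Y|_P|Z|_P .
\]
We write $\D_r$ for the ball of radius $r$ about $0$ in $P$, and $\omega_n$ for the volume of the unit ball of $\R^n$.

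\begin{lem}\label{lem:graph}
Let $\Sigma$ be a connected, properly immersed space-like $n$-manifold without boundary in $\R^{n,k}$. The orthogonal projection $\pi:\Sigma\to P$ is a diffeomorphism and does not decrease lengths.
\end{lem}
\begin{proof}
A tangent vector $\xi$ satisfies $\scal\xi\xi\le|\pi\xi|_P^2$ and $|\xi|_P^2\le2|\pi\xi|_P^2$. By properness, $\Sigma$ is complete for the metric induced by $|\cdot|_P$, hence for the pull-back of the metric of $P$. So $\pi$ is a covering of a simply connected space.
\end{proof}

Thus an entire space-like graph is such a graph in every frame. From now on $\Sigma$ is one of them, $A$ is its second fundamental form, $H=\tr A$, and $\nabla,\div,\Delta$ refer to $g$. Integrals are taken with respect to the volume of $g$ unless another measure is displayed. For a normal vector we set $|\nu|^2=-\scal\nu\nu$. For $y\in\Sigma$ we abbreviate $|Y|_y=|Y|_{T_y\Sigma}$, so that $|Y|_y^2=|Y^\top|^2+|Y^\perp|^2$. Observe that
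\begin{equation}\label{eq:cone}
\scal YY\ge0\quad\Longrightarrow\quad|Y^\perp|\le|Y^\top|,\qquad|Y|_y\le\sqrt2\,|Y^\top|.
\end{equation}
For a unit tangent vector $e$ and an orthonormal basis $\{e_j\}$, the Gauss equation reads
\begin{equation}\label{eq:gauss}
\Ric(e,e)=\scal H{A(e,e)}+\sum_j|A(e,e_j)|^2 .
\end{equation}

\subsection{Lorentzian balls}

Given a centre $o\in\Sigma$, let $X=y-o$ be the position vector, $z=\scal XX$ and $L_r=L_r(o)$.

\begin{lem}\label{lem:balls}
The function $z$ is proper, and away from $o$ it is positive and has no critical points. Each $L_r$ is connected, relatively compact and contained in $B_r(o)$.
\end{lem}
\begin{proof}
Put $o$ at the origin. Along a ray $x=se$ with $|e|=1$ and $s>0$, we have $|u|<s$ and $|\partial_su|<1$. Hence $z=s^2-|u|^2$ is positive and has positive derivative. Moreover $s-|u|$ increases, so $z\ge cs$ for $s\ge1$, with $c>0$ independent of $e$. By Jensen's inequality the curve over the ray has length $\int_0^s(1-|\partial_su|^2)^{1/2}\le(s^2-|u(se)|^2)^{1/2}$.
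\end{proof}

Since $\ell^2\ge0$ for every pair of points,
\begin{equation}\label{eq:acausal}
\scal{y-o}{y'-o}\le R^2\qquad\text{for }y,y'\in\overline{L_R}.
\end{equation}
We also have
\begin{equation}\label{eq:z}
\nabla z=2X^\top,\qquad|X^\top|^2=z+|X^\perp|^2,\qquad\Delta z=2n+2\scal HX .
\end{equation}
By \eqref{eq:cone}, $\Delta z\le2n+|H||\nabla z|$, and therefore
\begin{equation}\label{eq:cutoff}
\Delta(1-z)^2=2|\nabla z|^2-2(1-z)\Delta z\ge|\nabla z|^2-4n-|H|^2\qquad\text{on }L_1 .
\end{equation}
Integrating over $L_1$ and rescaling, we obtain
\begin{equation}\label{eq:cacc}
\int_{L_r}|\nabla z|^2\le4nr^2|L_r|+r^4\int_{L_r}|H|^2 .
\end{equation}
For $2\le p<\infty$ we introduce the scale-invariant quantities
\[
\theta(r)=r^{-n}|L_r|,\qquad E_p(r)=E_p(o,r)=\Big(r^{p-n}\int_{L_r(o)}|H|^p\Big)^{1/p}.
\]
They are continuous in $r$, and $\theta(0^+)=\omega_n$. H\"older's inequality gives
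\begin{equation}\label{eq:holder}
r^{2-n}\int_{L_r}|H|^2\le E_p(r)^2\,\theta(r)^{1-2/p}.
\end{equation}
All the statements below are invariant under isometries and dilations, and we use this to normalize radii. Within a proof, unnumbered constants $c,C$ depend only on the parameters allowed in the statement.

\section{Gradient estimates}

\subsection{A differential inequality}

\begin{dfn}
A function on $\Sigma$ is \emph{admissible} if it has the form $h=h(o)+\scal XY$ for a constant vector $Y\ne0$ with $\scal YY\ge0$.
\end{dfn}

This notion does not depend on the centre. By \eqref{eq:cone}, $\nabla h=Y^\top$ vanishes nowhere. Where $h>0$ we set
\[
q=\frac{|\nabla h|}h,\qquad v=q^{-\alpha},\qquad\alpha=\frac1{8n}.
\]

\begin{lem}\label{lem:bochner}
For admissible $h$ there is a smooth vector field $W$ with $|W|\le|H|$ such that
\begin{equation}\label{eq:super}
\div(\nabla v+\alpha vW)\le v\Big(|H|^2-\frac\alpha4q^2\Big)\qquad\text{on }\{h>0\}.
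\end{equation}
\end{lem}
\begin{proof}
Let $b=|\nabla h|$, $e=\nabla h/b$, $S=\nabla^2h/b=\scal AY/b$ and $W=(\tr S)e$. Then $\nabla\log b=Se$. With $a^2=\sum_j|A(e,e_j)|^2$, \eqref{eq:cone} gives $|Se|\le a$ and $|\tr S|\le|H|$. Write Bochner's formula as
\[
\div\big(\nabla^2h(\nabla h)-\Delta h\,\nabla h\big)=|\nabla^2h|^2-(\Delta h)^2+\Ric(\nabla h,\nabla h).
\]
The field on the left is $b^2(\nabla\log b-W)$. If $S'$ is the restriction of the form $S$ to $e^\perp$, it follows that
\begin{align*}
\div(\nabla\log b-W)&=|S|^2-(\tr S)^2+\Ric(e,e)-2|Se|^2+2S(e,e)\tr S\\
&=|S'|^2-(\tr S')^2+\Ric(e,e).
\end{align*}
Now $|S'|^2\ge(\tr S')^2/(n-1)$ and $|\tr S'|\le a+|H|$. By \eqref{eq:gauss}, the last line is at least
\[
a^2-a|H|-\frac{n-2}{n-1}(a+|H|)^2\ge\frac{a^2}{n-1}-3a|H|-|H|^2\ge\frac1{2n}|\nabla\log b|^2-5n|H|^2 .
\]
We add $-\Delta\log h\ge q^2-|H|q\ge\frac12q^2-\frac12|H|^2$ and use $|\nabla\log q|^2\le2|\nabla\log b|^2+2q^2$. This yields
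\[
\div(\nabla\log q-W)\ge2\alpha|\nabla\log q|^2+\tfrac14q^2-6n|H|^2 .
\]
Since $\nabla v+\alpha vW=-\alpha v(\nabla\log q-W)$, we conclude that
\begin{align*}
\div(\nabla v+\alpha vW)&=-\alpha v\Big[\div(\nabla\log q-W)-\alpha|\nabla\log q|^2+\alpha\scal{\nabla\log q}W\Big]\\
&\le-\alpha v\big[\tfrac14q^2-7n|H|^2\big].\qedhere
\end{align*}
\end{proof}

\subsection{A gradient estimate in measure}

\begin{lem}\label{lem:measure}
There is $C_0=C_0(n)\ge1$ such that every admissible $h$ which is positive on $\overline{L_R}$ satisfies
\[
\big|\{y\in L_{R/2}\mid q>C_0/R\}\big|\le6R^2\int_{L_R}|H|^2 .
\]
\end{lem}
\begin{proof}
Let $R=1$ and define $\delta\in(0,1)$ by $\frac\alpha4\delta^{-2/\alpha}=4n+1$. On $L_1$ consider
\[
\phi=\big(\delta(1-z)^2-v\big)_+ .
\]
This function is Lipschitz, has compact support in $L_1$, and is at most $\delta$. Where $\phi>0$ we have $v<\delta$, hence $\frac\alpha4vq^2=\frac\alpha4v^{1-2/\alpha}\ge(4n+1)\delta$. By \eqref{eq:cutoff} and \eqref{eq:super},
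\[
\div(\nabla\phi-\alpha vW)\ge\delta-2\delta|H|^2\qquad\text{on }\{\phi>0\}.
\]
Multiplying by $\phi$ and integrating by parts gives
\[
\delta\int_{L_1}\phi\le2\delta^2\int_{L_1}|H|^2+\int_{L_1}\big(\alpha\delta|H||\nabla\phi|-|\nabla\phi|^2\big)\le3\delta^2\int_{L_1}|H|^2 .
\]
Set $C_0=(16/\delta)^{1/\alpha}$. At a point of $L_{1/2}$ with $q>C_0$ we have $(1-z)^2\ge9/16$ and $v<\delta/16$, so $\phi\ge\delta/2$. The claim follows.
\end{proof}

\subsection{The monotonicity formula}

For a function $f$ we set
\[
I_f(r)=r^{-n}\int_{L_r}f\,(1-z/r^2)^3 .
\]
If $f$ is continuous, then $I_f(0^+)=\gamma_nf(o)$, where $\gamma_n=\int_{\D_1}(1-|x|^2)^3dx$.

\begin{lem}\label{lem:mono}
Let $f=1$, or let $f=(1+q^\alpha)^{-1}$ for an admissible $h$ which is positive on $\overline{L_R}$. For $2\le p<\infty$ and $0<r<R$,
\begin{equation}\label{eq:mono}
rI_f'(r)\le\big(E_p(r)+E_p(r)^2\big)\big(1+I_1(r)\big).
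\end{equation}
\end{lem}
\begin{proof}
\emph{Step 1: the inequality satisfied by $f$.} We claim that there is a smooth field $Z$ with
\[
|Z|\le f|H|,\qquad\div(\nabla f+Z)\le2|H|^2 .
\]
For $f=1$ take $Z=0$. Otherwise $f=\psi(v)$ with $\psi(v)=v/(1+v)$, and we take $Z=\alpha v\psi'(v)W$. Since $v\psi'\le\psi\le1$ and $-2\le v^2\psi''\le0$, \eqref{eq:super} gives
\[
\div(\nabla f+Z)\le v\psi'|H|^2+\psi''\big(|\nabla v|^2+\alpha v\scal{\nabla v}W\big)\le2|H|^2 .
\]

\emph{Step 2: differentiation in the radius.} Let $\eta=(1-z/r^2)_+$, $\Phi=r^2\eta^4/8$ and $s=|X^\perp|$. By \eqref{eq:z},
\[
|\nabla\Phi|\le\eta^3(r+s),\qquad\Delta\Phi=-n\eta^3-\eta^3\scal HX+6\eta^2\,\frac{z+s^2}{r^2}.
\]
Consequently
\[
r^{n+1}I_f'(r)=\int f\Big(-n\eta^3+6\eta^2\frac z{r^2}\Big)=\int f\Big(\Delta\Phi+\eta^3\scal HX-6\eta^2\frac{s^2}{r^2}\Big).
\]
By Step 1, $\int f\Delta\Phi\le\int(2\Phi|H|^2+f|H||\nabla\Phi|)$. As $0\le f,\eta\le1$, we get
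\[
r^{n+1}I_f'(r)\le\int\eta^3\Big[\frac{r^2}4|H|^2+r|H|+f\Big(2|H|s-\frac{6s^2}{r^2}\Big)\Big]\le\int\eta^3\big(r|H|+r^2|H|^2\big).
\]
By H\"older's inequality the last integral is at most $r^n\big(E_pI_1^{1-1/p}+E_p^2I_1^{1-2/p}\big)$.
\end{proof}

\section{The shape of Lorentzian balls}

\subsection{The choice of a frame}

\begin{dfn}
The ball $L_r(o)$ is \emph{$M$-round} if there is a space-like $n$-plane $P$ such that $|y-o|_P\le Mr$ for all $y\in L_r(o)$.
\end{dfn}

By Lemma~\ref{lem:graph}, an $M$-round ball satisfies
\begin{equation}\label{eq:upper}
\theta(r)\le\omega_nM^n .
\end{equation}

\begin{lem}\label{lem:frame}
There are $\kappa\in(0,\frac12)$, $c_1>0$ and $K\ge1$, depending only on $n$ and $k$, with the following property. If
\begin{equation}\label{eq:framehyp}
R^2\int_{L_R}|H|^2\le c_1|L_{\kappa R}|,
\end{equation}
then the set of $y\in L_{\kappa R}$ such that $|y'-o|_y\le KR$ for all $y'\in L_R$ has volume at least $\frac14|L_{\kappa R}|$. In particular $L_R$ is $K$-round.
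\end{lem}
\begin{proof}
Let $R=1$, put $o$ at the origin, and set
\[
\kappa=\frac1{2\sqrt{10n}\,C_0},\qquad c_1=\frac1{24(n+k)},\qquad K=6(n+k)C_0 .
\]
By \eqref{eq:cacc} and \eqref{eq:framehyp}, the mean of $|\nabla z|^2$ over $L_\kappa$ is at most $5n\kappa^2$. Since $|X|_y^2\le\frac12|\nabla z|^2$, we have $|X|_y\le\sqrt{5n}\,\kappa$ on at least half of $L_\kappa$.

Among the bases of the linear span of $\overline{L_1}$ that consist of elements of $\overline{L_1}$, choose one, $Y_1,\dots,Y_m$, whose determinant has the largest absolute value. Here $m\le n+k$. By Cramer's rule every element of $\overline{L_1}$ is a combination of the $Y_i$ with coefficients in $[-1,1]$.

The functions $h_i=2-\scal X{Y_i}$ are admissible, and they are positive on $\overline{L_1}$ by \eqref{eq:acausal}. By Lemma~\ref{lem:measure}, the inequalities $|Y_i^\top|\le C_0h_i$ all hold on $L_\kappa$ outside a set of volume at most $6mc_1|L_\kappa|\le\frac14|L_\kappa|$. So on at least a quarter of $L_\kappa$ we have
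\[
|Y_i|_y\le\sqrt2\,C_0\big(2+|X|_y|Y_i|_y\big)\le3C_0+\tfrac12|Y_i|_y\qquad\text{for all }i.
\]
At these points $|Y_i|_y\le6C_0$, and hence $|Y|_y\le K$ for all $Y\in\overline{L_1}$.
\end{proof}

\subsection{Volume bounds}

\begin{prop}\label{prop:critical}
There are $\eps_0,c_0>0$, depending only on $n$ and $k$, such that if $E_n(R)\le\eps_0$, then for every $r\le R$ the ball $L_r$ is $K$-round and $c_0\le\theta(r)\le C_1:=\omega_nK^n$.
\end{prop}
\begin{proof}
\emph{Step 1: a lower bound for round balls.} We show that a $K$-round ball $L_r$ satisfies
\begin{equation}\label{eq:abp}
\theta(r)+E_n(r)^n\ge2c_0
\end{equation}
for some $c_0=c_0(n,k)\in(0,\omega_n]$. Let $r=1$ and let $P$ be the plane in the definition of roundness. Take any $a\in\R^{n,k}$ with $|a|_P<1/(2K)$. The function $z-2\scal Xa$ vanishes at $o$ and is positive on $\partial L_1$, so it has a minimum point $y\in L_1$. There $\nu=a-X$ is normal, $g-\scal A\nu\ge0$, and
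\[
|\nu|^2=-z+2\scal Xa-\scal aa\le4 .
\]
Thus the map $(y,\nu)\mapsto X+\nu$, restricted to the part of the normal bundle of $L_1$ where $|\nu|\le2$ and $g-\scal A\nu\ge0$, covers $\{|a|_P<1/(2K)\}$. Every orthonormal basis of $\R^{n,k}$ spans unit Lebesgue volume, so the Jacobian of this map is $\det(g-\scal A\nu)$. By the inequality of arithmetic and geometric means, it is at most $(1+|H||\nu|/n)^n\le(1+|H|)^n$. The area formula gives
\[
\omega_{n+k}(2K)^{-n-k}\le2^k\omega_k\int_{L_1}(1+|H|)^n,
\]
and \eqref{eq:abp} follows.

\emph{Step 2: continuity in the radius.} Let $J$ be the set of $r\in(0,R]$ such that $c_0/2\le\theta\le2C_1$ on $(0,r]$. It is a closed subinterval of $(0,R]$, and it is not empty because $\theta(0^+)=\omega_n$. For $r\in J$, \eqref{eq:holder} gives
\[
r^2\int_{L_r}|H|^2\le\eps_0^2(2C_1)^{1-2/n}r^n\le c_1\frac{c_0}2(\kappa r)^n\le c_1|L_{\kappa r}|,
\]
if $\eps_0$ is small. By Lemma~\ref{lem:frame}, $L_r$ is $K$-round. If also $\eps_0^n\le c_0$, then \eqref{eq:upper} and \eqref{eq:abp} give $c_0\le\theta(r)\le C_1$. Hence $J$ is open too, and $J=(0,R]$.
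\end{proof}

\begin{rmk}\label{rmk:sum}
Let $0<\eps\le\eps_0$, and suppose that $|H|\le H_1+\Lambda$ on $L_R$, where $\|H_1\|_{L^n(L_R)}\le\eps/2$ and the constant $\Lambda\ge0$ satisfies $C_1^{1/n}\Lambda R\le\eps/4$. Then $E_n(R)\le\eps$. Indeed $E_n(0^+)=0$, and whenever $r\le R$ and $E_n(r)\le\eps$, Proposition~\ref{prop:critical} improves this to $E_n(r)\le\eps/2+\Lambda|L_r|^{1/n}\le3\eps/4$.
\end{rmk}

For hypersurfaces, the divergence form of the mean curvature gives a lower volume bound that only uses the $L^2$ norm of $H$.

\begin{lem}\label{lem:energy}
Let $k=1$ and write $\Sigma$ as the graph of $u$ over a space-like hyperplane, with origin $o$. Let $\Omega$ be open, with $\D_1\subset\Omega\subset\D_M$, and let $\delta\in(0,\frac12)$. Suppose that $u\le(1-2\delta)|x|$ on $\partial\Omega$, and that the integral of $|H|^2$ over the graph of $u|_\Omega$ is at most $1$. Then
\[
|L_\rho|\ge c(n,M,\delta)\,\rho^{2n}\qquad\text{for }0<\rho\le1 .
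\]
\end{lem}
\begin{proof}
Let $w=(1-|Du|^2)^{-1/2}$. The volume element of $g$ is $w^{-1}dx$, and the Euclidean divergence of $wDu$ has absolute value $|H|$. Define $\phi=(u-(1-\delta)|x|+\delta)_+$ on $\Omega$ and $\phi=0$ elsewhere. Then $\phi$ is Lipschitz, $\phi\le M$, and $U=\{\phi>0\}$ contains $\D_{\delta/2}$. Almost everywhere on $U$,
\[
wDu\cdot D\phi\ge w\big(|Du|^2-1+\delta\big)\ge\delta w-1 .
\]
Integration by parts and the Cauchy--Schwarz inequality give
\[
\delta\int_Uw\,dx\le\omega_nM^n+M\int_U|H|\,dx\le\omega_nM^n+M\Big(\int_Uw\,dx\Big)^{1/2},
\]
so $\int_Uw\,dx\le C$. The graph over $\D_\rho$ lies in $L_\rho$. For $\rho\le\delta/2$ we deduce
\[
(\omega_n\rho^n)^2\le\int_{\D_\rho}w\,dx\int_{\D_\rho}w^{-1}dx\le C|L_\rho| .
\]
The remaining values of $\rho$ follow because $|L_\rho|$ is increasing.
\end{proof}

\subsection{Passing to smaller scales}

In this subsection we assume that
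\begin{equation}\label{eq:range}
p=n,\qquad\text{or}\qquad k=1\ \text{ and }\ 2\le p\le n .
\end{equation}
We set $C_2=5KC_0$ and fix a number $N\ge64C_2K^2$.

\begin{lem}\label{lem:step}
There are $\eps_1,c_2>0$, depending only on $n,k,p,N$, such that if $L_R(o)$ is $4K$-round and $E_p(o,R)\le\eps_1$, then:
\begin{itemize}
\item[(i)] $L_{R/N}(o)$ is $K$-round;
\item[(ii)] every admissible $h$ which is positive on $\overline{L_R}$ has $q\le C_0/R$ on a subset of $L_{R/2}$ of volume at least $c_2R^n$;
\item[(iii)] every admissible $h$ satisfies $\sup_{L_{R/N}}|h-h(o)|\le C_2N^{-1}\sup_{L_R}|h-h(o)|$;
\item[(iv)] $L_{R/2}(y)\subset L_R(o)$ for every $y\in\overline{L_{R/N}(o)}$.
\end{itemize}
\end{lem}
\begin{proof}
Let $R=1$. By \eqref{eq:holder} and \eqref{eq:upper}, $\int_{L_1}|H|^2\le C\eps_1^2$. For small $\eps_1$ we have $|L_{\kappa/N}|\ge2c_2$, with $c_2$ independent of $\eps_1$. If $p=n$ this is Proposition~\ref{prop:critical}. If $k=1$ it is Lemma~\ref{lem:energy}, where $M=4K$ and $\Omega$ is the projection of $L_1$ to the plane given by roundness: on $\partial\Omega$ we have $u^2=|x|^2-1\le(1-M^{-2})|x|^2$.

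Decrease $\eps_1$ so that $6\int_{L_1}|H|^2<c_2/2$ and \eqref{eq:framehyp} holds at radius $1/N$. Lemma~\ref{lem:frame} gives (i), together with a set $G\subset L_{\kappa/N}$ such that $|G|\ge c_2/2$ and
\[
|y'-o|_y\le K/N\qquad\text{for }y\in G,\ y'\in L_{1/N}.
\]
Lemma~\ref{lem:measure} gives (ii).

For (iii), write $h-h(o)=\scal XY$ and $m=\sup_{L_1}|\scal XY|>0$. Apply Lemma~\ref{lem:measure} to $2m+\scal XY$, which takes values in $[m,3m]$ on $\overline{L_1}$. Its exceptional set cannot contain $G$, so $|Y|_y\le3\sqrt2\,C_0m\le5C_0m$ at some $y\in G$. Therefore $|\scal XY|\le C_2m/N$ on $L_{1/N}$.

For (iv), let $y'\in\partial L_1$ and $Y=y'-o$. Roundness gives $m\le16K^2$, so $|\scal{y-o}Y|\le\frac14$ by (iii) and the choice of $N$. Hence $\ell(y,y')^2\ge\frac12$. The connected set $L_{1/2}(y)$ thus meets $L_1(o)$ and avoids its boundary.
\end{proof}

The monotonicity formula now turns the estimate in measure into a pointwise one.

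\begin{lem}\label{lem:point}
There are $\eps_2,C>0$, depending only on $n,k,p,N$, with the following property. Let $r_j=RN^{-j}$. Suppose that $L_{r_j}(o)$ is $4K$-round for all $j\ge0$ and that $\sum_jE_p(o,r_j)\le\eps_2$. Then every admissible $h$ which is positive on $\overline{L_R}$ satisfies
\[
|\nabla h|(o)\le C\,h(o)/R .
\]
\end{lem}
\begin{proof}
Let $R=1$, $\eps_2\le\min\{\eps_1,1\}$ and $f=(1+q^\alpha)^{-1}$. By Lemma~\ref{lem:step}(ii), $I_f(1)\ge c$. For $r_{j+1}\le r\le r_j$ we have $I_1(r)\le\theta(r)\le C$ and $E_p(r)\le CE_p(r_j)$. Integrating \eqref{eq:mono} against $dr/r$ gives
\[
\gamma_nf(o)\ge c-C\sum_jE_p(r_j)\ge c/2
\]
if $\eps_2$ is small. This bounds $q(o)$.
\end{proof}

\section{Completeness theorems}

\subsection{The length of paths}

\begin{prop}\label{prop:length}
Assume \eqref{eq:range} and $p>n-1$. There are $\eps_3,c_3>0$, depending only on $n,k,p$, such that if $L_R(o)$ is $K$-round and $E_p(o,R)\le\eps_3$, then $B_{c_3R}(o)\subset L_R(o)$.
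\end{prop}
\begin{proof}
Let $R=1$. Fix $\beta\in(n-p,1)$, and then $N\ge64C_2K^2$ such that $C_2N^{-1}\le N^{-\beta}$. We require $\eps_3\le\eps_1$. Let $\gamma$ be a piecewise smooth path from $o$ that leaves $L_1(o)$, stopped when it first meets $\partial L_{1/N}(o)$. We must bound its length from below.

\emph{Step 1: selection of levels.} Let $o+Y$ be the endpoint of $\gamma$, and let $h=2K^2+\scal XY$. This function is admissible, and $K^2\le h\le3K^2$ on $\overline{L_1(o)}$. Along $\gamma$ it takes every value in the interval $J=(2K^2,2K^2+N^{-2})$. Define a measure on $\R$ by
\[
\mu(F)=\int_{L_1(o)\cap h^{-1}(F)}|H|^p .
\]
Its total mass is at most $\eps_3^p$. By the Hardy--Littlewood maximal inequality, there is a Borel set $T\subset J$ of Lebesgue measure at least $N^{-2}/2$ such that
\begin{equation}\label{eq:maximal}
\mu([t-\rho,t+\rho])\le C\eps_3^p\rho\qquad\text{for all }t\in T,\ \rho>0 .
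\end{equation}

\emph{Step 2: the gradient on these levels.} Let $y$ be a point of $\gamma$ with $h(y)\in T$, and let $r_j=N^{-j}/2$. We claim that for all $j\ge0$
\begin{equation}\label{eq:induction}
L_{r_j}(y)\text{ is $4K$-round},\qquad|h-h(y)|\le2K^2N^{-\beta j}\ \text{ on }L_{r_j}(y).
\end{equation}
By Lemma~\ref{lem:step}(iv), $L_{1/2}(y)\subset L_1(o)$, which gives the case $j=0$. If \eqref{eq:induction} holds for some $j$, then \eqref{eq:maximal} yields
\begin{equation}\label{eq:decay}
E_p(y,r_j)^p\le C\eps_3^p\,r_j^{p-n}N^{-\beta j}\le C\eps_3^pN^{-(\beta+p-n)j},
\end{equation}
with $C$ independent of $j$. For small $\eps_3$, parts (i) and (iii) of Lemma~\ref{lem:step} apply to $L_{r_j}(y)$ and give \eqref{eq:induction} for $j+1$. This proves the claim.

Since $\beta+p-n>0$, \eqref{eq:decay} gives $\sum_jE_p(y,r_j)\le C\eps_3$, which we may take to be at most $\eps_2$. By Lemma~\ref{lem:point}, $|\nabla h|(y)\le C$.

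\emph{Step 3: conclusion.} By the area formula in one variable,
\[
\frac1{2N^2}\le\int_{\{h\circ\gamma\in T\}}|(h\circ\gamma)'|\,ds\le C\operatorname{length}(\gamma).\qedhere
\]
\end{proof}

\subsection{Proof of Theorems \ref{thm:chord} and \ref{thm:slope}}

\begin{proof}[Proof of Theorem~\ref{thm:chord}]
Take $p=n$ and $\eps=\min\{\eps_0,\eps_3\}$. For $r\le R$, Proposition~\ref{prop:critical} gives the volume bounds and the $K$-roundness of $L_r$. Proposition~\ref{prop:length} and Lemma~\ref{lem:balls} give the inclusions. For the last assertion, take $r=\ell(o,y)$ and note that $y\notin L_r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:slope}]
Let $R=1$, $p=n$ and $N=64C_2K^2$. Consider any ball $L_\rho(y)\subset L_1(o)$ with $\rho\le1$. If $\eps$ is small, Remark~\ref{rmk:sum} and Proposition~\ref{prop:critical} show that $L_r(y)$ is $K$-round and $E_n(y,r)\le C\eps r$ for all $r\le\rho$. So Lemmas~\ref{lem:step} and~\ref{lem:point} apply to $L_\rho(y)$.

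We first use Lemma~\ref{lem:point} on $L_1(o)$, with $h=2-\scal X{y'-o}$ and $y'\in\overline{L_1(o)}\setminus\{o\}$. Together with \eqref{eq:cone}, it gives $|y'-o|_o\le C_3$ for some $C_3=C_3(n,k)$.

Next let $y\in L_{1/N}(o)$, so that $L_{1/2}(y)\subset L_1(o)$. For a unit vector $e\in T_o\Sigma$, the function $2C_3+\scal Xe$ takes values in $[C_3,3C_3]$ on $\overline{L_1(o)}$. Lemma~\ref{lem:point} on $L_{1/2}(y)$ gives $|\nabla\scal Xe|(y)\le C$. As $e$ is arbitrary, the projection $\pi$ to $T_o\Sigma$ satisfies $|\pi\xi|_o^2\le C^2\scal\xi\xi$ for $\xi\in T_y\Sigma$. This means that $\|Du\|^2\le1-C^{-2}$ on $\pi(L_{1/N}(o))$, which contains $\D_{1/N}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Since $L^p\subset L^n+L^\infty$ for $n\le p\le\infty$, Theorem~\ref{thm:main} is contained in the following criterion.

\begin{thm}
An entire space-like graph is complete if and only if $|H|\in L^n(U)+L^\infty(U)$ for every open set $U\subset\Sigma$ that is bounded for $d$.
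\end{thm}
\begin{proof}
If $\Sigma$ is complete, bounded sets are relatively compact, so $|H|$ is bounded on them. Conversely, assume the condition on $H$, and suppose that $\{y_j\}$ is a Cauchy sequence with no limit. The sets
\[
U_r=\{y\in\Sigma\mid\lim_jd(y,y_j)<r\}
\]
are open and bounded, and they decrease to the empty set as $r\to0$. Write $|H|\le H_1+\Lambda$ on $U_1$, with $H_1\in L^n(U_1)$. Let $\eps\le\eps_0$ and $c$ be as in Theorem~\ref{thm:chord}. Choose $R<\frac12$ such that $\|H_1\|_{L^n(U_{2R})}\le\eps/2$ and $C_1^{1/n}\Lambda R\le\eps/4$.

For large $j$ we have $L_R(y_j)\subset B_R(y_j)\subset U_{2R}$. By Remark~\ref{rmk:sum} and Theorem~\ref{thm:chord}, $B_{cR}(y_j)$ lies in the relatively compact set $L_R(y_j)$. For large $j$ this ball contains a tail of the sequence, which must then converge. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:appl}]
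(i) By Lemma~\ref{lem:graph} the submanifold is an entire space-like graph in $\R^{n,k+1}$. Its mean curvature there is the sum of $H$ and $n$ times the position vector from the origin, and has norm $(|H|^2+n^2)^{1/2}$. Apply Theorem~\ref{thm:main}.

(ii) The quadratic form $x\cdot\xi$ on $\R^n\times\R^n$ has signature $(n,n)$ and induces the metric $g$ on the closed submanifold $\{\xi=D\phi(x)\}$. Let $F=\log\det D^2\phi$. Since the cofactor matrix of $D^2\phi$ is divergence free, $\Delta x^i=-\frac12g^{ij}\partial_jF$, while $\Delta\xi_i=\frac12\partial_iF$. Hence $|H|=\frac12|\nabla F|_g$, and Lemma~\ref{lem:graph} and Theorem~\ref{thm:main} apply.
\end{proof}

\subsection{Proof of Theorem \ref{thm:sharp}}

Part (ii) is proved in the Appendix. In part (i) we may assume $n-1<p<n$, by Theorem~\ref{thm:main}. Then $p>2$ and \eqref{eq:range} holds. Fix $o\in\Sigma$. We have
\begin{equation}\label{eq:large}
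E_p(r)\le\|H\|_{L^p(\Sigma)}\,r^{1-n/p}\longrightarrow0\qquad\text{as }r\to\infty .
\end{equation}
It is enough to find arbitrarily large radii $r$ for which $L_r$ is $K$-round. Indeed, Proposition~\ref{prop:length} then shows that every intrinsic ball about $o$ is relatively compact.

\emph{Step 1: volume growth.} By \eqref{eq:mono} with $f=1$, we have $r\frac d{dr}\log(1+I_1)\le E_p+E_p^2$. By \eqref{eq:large}, $I_1$ is bounded on $[1,\infty)$, and so is $\theta(r)\le CI_1(2r)$. Then \eqref{eq:holder} gives
\begin{equation}\label{eq:L2small}
r^{2-n}\int_{L_r}|H|^2\longrightarrow0\qquad\text{as }r\to\infty .
\end{equation}

\emph{Step 2: a blow-down that is not a light-like hyperplane.} For integers $j\ge1$ let
\[
\rho_j=\inf_P\,\sup_{L_j}|X|_P\ge j,
\]
and choose a plane for which the supremum is at most $2\rho_j$. Apply an isometry taking $o$ to the origin and this plane to $\R^n$, and dilate by $1/\rho_j$. Then $\Sigma$ becomes the graph of a function $u_j$ with $u_j(0)=0$, and $L_j$ becomes a Lorentzian ball $L^j$ of radius $j/\rho_j$ such that
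\begin{equation}\label{eq:normal}
\sup_{L^j}|X|_{\R^n}\le2,\qquad\sup_{L^j}|X|_P\ge1\quad\text{for every }P.
\end{equation}
Along a subsequence, $u_j$ converges locally uniformly to a $1$-Lipschitz function $u_\infty$.

Suppose that $u_\infty(x)=x\cdot e$ for a unit vector $e$. The point over $3e$ is not in $L^j$, so $(j/\rho_j)^2\le9-u_j(3e)^2\to0$. Every limit point $(x,t)$ of the sets $L^j$ therefore satisfies $t=x\cdot e$ and $|x|=|t|$, that is, it lies on the line spanned by $(e,1)$. A fixed boost that contracts this line by the factor $8$ then maps $L^j$ into $\{|X|_{\R^n}\le\frac12\}$ for large $j$. This contradicts \eqref{eq:normal}.

\emph{Step 3: large round balls.} We claim that for some $r\ge1$
\[
\max_{\partial\D_r}u_\infty<r\qquad\text{or}\qquad\min_{\partial\D_r}u_\infty>-r .
\]
Otherwise, for every $r\ge1$ the function $u_\infty$ takes the values $r$ and $-r$ on $\partial\D_r$, necessarily at antipodal points $\pm re_r$. Then
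\[
r-|x-re_r|\le u_\infty(x)\le|x+re_r|-r .
\]
Letting $r\to\infty$ along a sequence with $e_r\to e$ gives $u_\infty(x)=x\cdot e$, which Step 2 excludes.

After a time reflection we may assume the first alternative. There is then $\delta\in(0,\frac12)$ such that $u_j\le(1-2\delta)r$ on $\partial\D_r$ for large $j$. Dilate by $1/r$ and apply Lemma~\ref{lem:energy} with $\Omega=\D_1$; its hypothesis on $H$ holds for large $j$ by \eqref{eq:L2small}. On the original graph, with $R_j=r\rho_j\to\infty$, this gives $|L_{\kappa R_j}|\ge cR_j^n$ with $c$ independent of $j$. By \eqref{eq:L2small} again, \eqref{eq:framehyp} holds at radius $R_j$ for large $j$. So $L_{R_j}$ is $K$-round by Lemma~\ref{lem:frame}.\qed

\appendix
\section{Appendix}

\subsection{Incomplete graphs with integrable mean curvature}

We prove Theorem~\ref{thm:sharp}(ii) by repeated corrugation, in the manner of Nash \cite{Nash}. Here the oscillations are time-like, so they shorten a curve. Let $k=1$, write $x=(x_1,x')$, and let $Q=(0,1)\times\{|x'|<1\}$. The length of the curve over the axis of $Q$ is
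\[
\lambda(u)=\int_0^1\sqrt{1-\partial_1u(s,0)^2}\,ds .
\]

\begin{lem}\label{lem:block}
Let $1\le p<n-1$, or $p=n-1>2$. For every $\tau>0$ there is $u\in C_c^\infty(Q)$ with $|Du|<1$ such that $\lambda(u)\le\tau$ and $\int|H|^p\le\tau$ on the graph of $u$.
\end{lem}
\begin{proof}
Fix an even function $\chi\in C_c^\infty(\{|x'|<1\})$ with $\chi(0)=1$, and let $\beta>0$ be small in terms of $\chi$. Below, $C$ depends only on $n,p,\chi$.

\emph{Step 1: one corrugation.} Let $u\in C_c^\infty(Q)$ be even in $x'$, with $|Du|<1$. Set $a(x_1)=\partial_1u(x_1,0)$ and $b=\sqrt{1-a^2}$. Choose $\zeta\in C_c^\infty((0,1))$ with $0\le\zeta\le1$ and $\int_0^1\zeta^2b\,dx_1\ge\frac12\lambda(u)$. For small $\eps>0$ define
\[
u_\eps=u+\eps\beta\,\zeta(x_1)\,b(x_1)^2\sin\Big(\frac{x_1}\eps\Big)\,\chi\Big(\frac{x'}{\eps b(x_1)}\Big).
\]
This function is in $C_c^\infty(Q)$, is even in $x'$, and equals $u$ outside the tube $V=Q\cap\{|x'|<\eps b(x_1)\}$. Let $D'$ denote differentiation in $x'$. On $V$, with error terms that may depend on $u$ and $\zeta$,
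\begin{gather*}
\partial_1u_\eps=a+\beta\zeta b^2\chi\cos(x_1/\eps)+O(\eps),\qquad|D'u_\eps|\le C\beta b+O(\eps),\\
b^{-2}|\partial_1^2u_\eps|+b^{-1}|\partial_1D'u_\eps|+|D'D'u_\eps|\le C\beta/\eps+O(1).
\end{gather*}
For small $\eps$ it follows that $b^2/4\le1-|Du_\eps|^2\le4b^2$ on $V$, so $u_\eps$ is space-like. With $w=(1-|Du_\eps|^2)^{-1/2}$, its mean curvature on $V$ satisfies
\[
|H|=\big|w\tr D^2u_\eps+w^3D^2u_\eps(Du_\eps,Du_\eps)\big|\le\frac{C\beta}{\eps b}.
\]
Passing from $u$ to $u_\eps$ therefore increases $\int|H|^p$ by at most
\begin{equation}\label{eq:cost}
C\beta^p\int_0^1(\eps b)^{n-1-p}\,b\,dx_1\le C\beta^p\eps^{n-1-p}\lambda(u).
\end{equation}
On the axis, with $\sigma=\beta\zeta\cos(x_1/\eps)$, we have
\[
\sqrt{1-(\partial_1u_\eps)^2}=b\sqrt{(1-a\sigma)^2-\sigma^2}+O(\eps)\le b\big(1-a\sigma-\tfrac14\sigma^2\big)+O(\eps).
\]
By the Riemann--Lebesgue lemma, $\limsup_{\eps\to0}\lambda(u_\eps)\le\lambda(u)-\frac18\beta^2\int_0^1\zeta^2b\,dx_1$. So for small $\eps$
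\begin{equation}\label{eq:gain}
\lambda(u_\eps)\le(1-\beta^2/20)\,\lambda(u).
\end{equation}

\emph{Step 2: iteration.} Fix $\bar\eps\in(0,1)$. Start from $u=0$ and repeat Step 1, always with the same $\beta$ and with $\eps\le\bar\eps$. By \eqref{eq:gain} we reach $\lambda(u)\le\tau$ after finitely many steps. By \eqref{eq:cost}, the resulting graph satisfies
\[
\int|H|^p\le C\beta^p\bar\eps^{\,n-1-p}\sum_{j\ge0}(1-\beta^2/20)^j\le C\beta^{p-2}\bar\eps^{\,n-1-p}.
\]
To make this at most $\tau$, choose $\bar\eps$ small if $p<n-1$, and $\beta$ small if $p=n-1>2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(ii)]
Let $u_j$ be given by Lemma~\ref{lem:block} with $\tau=2^{-j}$, and set $u(x)=\sum_{j\ge0}u_j(x_1-j,x')$. The supports of the summands are disjoint and locally finite. Hence the graph of $u$ is entire and space-like, and $\int|H|^p\le2$. The curve over the positive $x_1$-axis leaves every compact set and has length at most $2$, so the graph is incomplete.
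\end{proof}

\end{document}
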